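\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of Sikora's theorem on spaces of orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sikora showed that the left orderings of a semi-group form a compact
space, which is a Cantor set for $\Z^n$, $n>1$. We give a short proof in
which the geometric analysis of orderings of $\Z^n$ is replaced by a count
of partial sums. It applies without change to all countable torsion-free
abelian groups of rank at least two.
\end{abstract}

\maketitle

\section{Spaces of orderings}

Let $G$ be a semi-group. By a left ordering of $G$ we mean a strict linear
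order $<$ such that $ca<cb$ whenever $a<b$ and $c\in G$.

\begin{definition}
$LO(G)$ is the set of left orderings of $G$, with the topology generated by
the sets $U_{a,b}=\{<\ \in LO(G): a<b\}$, for $a,b\in G$.
\end{definition}

For countable semi-groups and for $\Z^n$, the following statements are
Theorem 1.4 and Proposition 1.7 of \cite{Si}. Their extensions to the
generality below are also known, see \cite{DD,CR}.

\begin{theorem}\label{main}
(1) For every semi-group $G$, the space $LO(G)$ is compact and totally
disconnected. It is metrizable if $G$ is countable.\\
(2) If $A$ is a countable torsion-free abelian group of rank at least two,
for example $A=\Z^n$ with $n>1$, then $LO(A)$ is homeomorphic to the Cantor
set.
\end{theorem}

The difficulty lies in (2), and that is where our proof differs from
earlier ones. For (1) we repeat the standard argument, as in \cite{DD}, and
claim no improvement.

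\begin{proof}[Proof of Theorem \ref{main}(1)]
Regard an ordering as a subset of $G\times G$, that is, as a point of
$\{0,1\}^{G\times G}$. The product topology induces the given one, because
the complement of $U_{a,b}$ in $LO(G)$ is $U_{b,a}$ if $a\ne b$, and is
$LO(G)$ if $a=b$. Each instance of irreflexivity, totality, transitivity
or left invariance is a condition on at most three coordinates, so it
defines a closed set. Thus $LO(G)$ is closed in $\{0,1\}^{G\times G}$. This
product is compact by Tychonoff's theorem, its points are separated by
clopen sets, and it is metrizable for countable $G$.
\end{proof}

Brouwer's theorem says that a nonempty, compact, metrizable, totally
disconnected space without isolated points is homeomorphic to the Cantor
set, \cite[Cor.~2-98]{HY}. So for (2) it remains to show that $LO(A)$ is
nonempty and that each of its nonempty open subsets has at least two
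points.

\section{Orderings for abelian groups}

Let $A$ be a torsion-free abelian group, written additively. For a finite
set $F\subset A$, let $U(F)$ be the set of orderings in which every element
of $F$ is positive. Since $U_{a,b}=U(\{b-a\})$, the sets $U(F)$ form a
basis of the topology. The idea is that a linear relation in $F$ always
lets us manage with one inequality fewer.

\begin{lemma}\label{independent}
Every nonempty open set $W\subset LO(A)$ contains a set $U(F)$ with $F$
linearly independent over $\Z$.
\end{lemma}

\begin{proof}
Fix an ordering $<$ in $W$. Among the finite sets $F$ of $<$-positive
elements with $U(F)\subset W$, choose one of the least cardinality. If $F$
is dependent, there is a relation
$$m_1f_1+\dots+m_pf_p=n_1g_1+\dots+n_qg_q$$
between $p+q$ distinct elements of $F$, with positive integer coefficients.
Neither side is empty, since a sum of positive elements is not $0$.

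The $p$ partial sums of the left side and the $q$ partial sums of the right
side are positive, and the two full sums coincide. Hence together they take
$r<p+q$ distinct values. List these values, preceded by $0$, as
$$0=s_0<s_1<\dots<s_r.$$
Form $F'$ from $F$ by removing the $p+q$ elements $f_i,g_j$ and inserting
the $r$ gaps $s_k-s_{k-1}$. Then $F'$ consists of $<$-positive elements,
and $|F'|<|F|$.

Each term $m_if_i$ or $n_jg_j$ equals $s_l-s_k$ for some $k<l$, so it is a
nonempty sum of gaps. In any ordering in $U(F')$ these terms are therefore
positive, and then so are the $f_i$ and $g_j$. Thus
$U(F')\subset U(F)\subset W$, contrary to the choice of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Extend a finite independent set $F\subset A$ to a basis $B\subset A$ of the
vector space $A\otimes\Q$. Any linear order on $B$ gives a lexicographic
ordering of $A$, in which an element is positive when its first nonzero
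coordinate is. All elements of $B$ are positive in this ordering, and for
distinct $b,b'\in B$ the element $b-b'$ is positive exactly when $b$
precedes $b'$. So different linear orders on $B$ give different points of
$U(F)$. Since $|B|\geq 2$, the set $U(F)$ has at least two points.

Taking $F=\emptyset$ shows that $LO(A)\ne\emptyset$, and by Lemma
\ref{independent} no point of $LO(A)$ is isolated.
\end{proof}

The proof in \cite{Si} is an induction on $n$. It extends an ordering to
$\Q^n$, uses a hyperplane in $\R^n$ separating positive from negative
vectors, and perturbs that hyperplane, with cases according to the lattice
points on it. The textbook account \cite{CR} treats $\Z^n$ first and
reaches other abelian groups through their finitely generated subgroups.
Teissier \cite{Te} gave a proof in the setting of toric geometry, and
Decaup and Rond \cite{DR} obtain the result within their study of
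preorders. The topology on $LO(\Z^n)$ was also studied by Kuroda \cite{Ku}.
The proof above needs no real numbers, no separation theorem, no
classification of orderings, and no induction on the rank or division into
cases.

The closest earlier result to Lemma \ref{independent} is a stronger one: in
a finitely generated totally ordered abelian group, any finite set of
positive elements lies in the semi-group generated by a $\Z$-basis of
positive elements. This is due to Elliott \cite{El}. It is related to
Zariski's use of Perron's algorithm, and \cite[\S\S2--3]{MN} proves it by
iterating Perron transforms. We do not use it. For our purpose an element
is as good as any positive multiple of it, and this is why a whole relation
can be handled in one step. Cutting two equal sums at all their partial
sums is the classical Riesz refinement in a totally ordered group (the
``north-west corner rule'' for transportation problems). Our contribution is
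to apply its count of pieces to a smallest system of inequalities.

\section{Example: $\Z^3$}

The vectors
$$f_1=(1,0,1),\quad f_2=(-1,0,1),\quad g_1=(0,1,1),\quad g_2=(0,-1,1)$$
span a cone over a square, and $f_1+f_2=g_1+g_2$. Consider an ordering in
which all four are positive and, say, $f_1<g_1$. The partial sums are
$f_1<g_1<g_1+g_2$, so the gaps are $f_1$, $g_1-f_1$ and $g_2$. These three
vectors are independent. In each of their six lexicographic orderings, all
four original vectors are positive, because $g_1=f_1+(g_1-f_1)$ and
$f_2=(g_1-f_1)+g_2$.

\section{Applications to monomial orderings}

Identify the monomials in $n$ variables with $\Z_{\geq0}^n$. A monomial
ordering is an element of $LO(\Z_{\geq0}^n)$ in which $0$ is the least
element. (By Dickson's lemma, these are exactly the well-orders in
$LO(\Z_{\geq0}^n)$, see \cite[Ch.~2, \S4]{CLO}.) The next statement appears
in \cite[\S4]{Si} with an indication that the hyperplane argument can be
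adapted to prove it. No adaptation is necessary.

\begin{corollary}
For $n>1$, both $LO(\Z_{\geq0}^n)$ and its subspace of monomial orderings
are homeomorphic to the Cantor set.
\end{corollary}

\begin{proof}
Given an ordering of $\Z_{\geq0}^n$, call $b-a\in\Z^n$ positive if $a<b$.
This is well defined: if $b-a=b'-a'$, then $b+a'=b'+a$, so
$$a<b\iff a+a'<b+a'\iff a+a'<b'+a\iff a'<b'.$$
Sums of positive elements are positive, $0$ is not positive, and exactly
one of $v,-v$ is positive for $v\ne0$. We obtain the unique extension of
the ordering to $\Z^n$. The resulting bijection
$LO(\Z_{\geq0}^n)\to LO(\Z^n)$ takes $U_{a,b}$ to $U(\{b-a\})$, so it is a
homeomorphism. It takes the monomial orderings onto
$U(\{e_1,\dots,e_n\})$, where $e_1,\dots,e_n$ is the standard basis. This is
a nonempty clopen subset of a Cantor set, and hence is itself a Cantor set.
\end{proof}

In particular, the space of monomial orderings is compact. This is the only
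topological property of that space needed in \cite[\S4]{Si} to deduce the
existence of universal Gr\"obner bases.

\end{document}
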